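# An Elementary Derivation of Locally Most Powerful Invariant Tests for Gaussian Vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramírez, Vía, Santamaría and Scharf showed that the Frobenius norm of the sample coherence matrix gives the locally most powerful invariant test (LMPIT) for correlation among $L$ Gaussian vectors of dimension $N$. Their proof relies on Wijsman's theorem and on integration over a noncompact group. We give a short proof that uses neither. It expands the power of an arbitrary invariant test, and identifies the second-order term by rephasing and permuting the rows of the data matrix. The same method proves their sphericity theorem for $N=1$. For $N\ge2$ it shows that the sphericity theorem is false as stated. We find the correct local expansion, which contains a second statistic, and prove that in general no LMPIT exists.

**Index Terms.** Coherence matrix, hypothesis test, invariance, locally most powerful invariant test (LMPIT), power function, sphericity.

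## I. Introduction

A basic task in multivariate analysis and multichannel detection is to decide whether several jointly Gaussian vectors are correlated. In the *correlation* problem, the null hypothesis says that their joint covariance matrix is block-diagonal. In the *sphericity* problem, it also says that the diagonal blocks are equal. Both problems have large symmetry groups, and weak signals are the hardest to detect. One therefore asks for the invariant test with the greatest power near the null hypothesis, the locally most powerful invariant test (LMPIT).

The usual route to an LMPIT passes through the density ratio of a maximal invariant statistic. Here we work directly with the power of a test. The power is an ordinary Gaussian expectation, and two Taylor coefficients of it are all that is needed.

### A. Related works and main contributions

For sphericity of scalar variables, the LMPIT is due to John [2] and Sugiura [3]. Schwartz [4] obtained a locally minimax test of independence. The results revisited here are Theorems 2 and 4 of Ramírez, Vía, Santamaría and Scharf [1]. They use Wijsman's theorem [5] to write the density ratio as a quotient of group integrals, which they reduce by changes of variables and singular value decompositions. The later derivations that we know, such as [6] and [7], also rest on Wijsman's theorem.

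For the related problem of testing equality of spectral density matrices, it was shown in [8] that an LMPIT exists only in the univariate case. This is the closest precedent for our negative result. Hansen, Ploberger and Tong [9] recently proved a different kind of optimality for Frobenius tests, which is asymptotic in the dimension and averaged over alternatives.

Our tools are classical. Applying the Neyman–Pearson inequality to a derivative of the power is standard [10], and the trace of its Hessian is used as a criterion in [11]. Lemma 1 is the known independence of the polar factors of a Gaussian matrix [12], and Lemma 3 is a standard fact of invariant theory. We prove both. From [1] we keep the normalization of the inverse covariance and the idea of cancelling terms by sign changes and permutations, but we use none of its results. The contributions are as follows.

- **Correlation Test:** We prove [1, Theorem 2] for all $L$, $N$, sample sizes $M\ge N$ and false-alarm probabilities, with a bound on the Taylor remainder. The proof consists of Lemmas 1 and 2 and Appendix A. It needs no maximal invariant, Wijsman's theorem, Cartan condition, noncompact group integral or singular value decomposition.

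- **Sphericity Test:** We prove [1, Theorem 4] for $N=1$ and disprove it for every $N\ge2$. In its place we obtain the locally best invariant test for each direction of departure from the null hypothesis.

Section II contains the two lemmas common to both problems. Sections III and IV treat correlation and sphericity, and Section V concludes. The theorems are proved in the appendices.

### B. Notation

Matrices are bold, $(\cdot)^H$ is the conjugate transpose, $\|\cdot\|$ is the Frobenius norm and $\otimes$ is the Kronecker product. An $LN\times LN$ matrix $\mathbf A$ has scalar entries $[\mathbf A]_{ij}$ and $N\times N$ blocks $\mathbf A_{kl}$. Setting its off-diagonal blocks to zero gives $\operatorname{diag}_N(\mathbf A)$. The standard basis vectors are $\mathbf e_i$. Constants implied by $O(\cdot)$ depend only on $L$, $N$ and $M$.

## II. Invariant Tests: Expansion of the Power

Let $L\ge2$ and $M\ge N\ge1$. The data matrix $\mathbf X\in\mathbb C^{LN\times M}$ has independent $\mathcal{CN}(\mathbf 0,\mathbf R)$ columns, with $\mathbf R$ positive definite. It is the stack of $L$ blocks $\mathbf X_k\in\mathbb C^{N\times M}$, and its sample covariance is $\hat{\mathbf R}=\mathbf X\mathbf X^H/M$. Both problems have the form
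$$
\mathcal H_0:\ \mathbf R=\pi(\mathbf R),\qquad \mathcal H_1:\ \mathbf R\ne\pi(\mathbf R).
$$
The projection $\pi$ and the invariance group $\mathcal G$, which is that of [1], are as follows.

| Problem | $\pi(\mathbf A)$ | Elements of $\mathcal G$ |
|---|---|---|
| Correlation | $\operatorname{diag}_N(\mathbf A)$ | $(\mathbf P\otimes\mathbf I_N)\mathbf B$, with $\mathbf P$ a permutation and $\mathbf B$ invertible and block-diagonal |
| Sphericity | $\mathbf I_L\otimes\frac1L\sum_k\mathbf A_{kk}$ | $\mathbf Q\otimes\mathbf B$, with $\mathbf Q$ unitary $L\times L$ and $\mathbf B$ invertible $N\times N$ |

In both cases $\mathcal G$ contains every positive definite matrix fixed by $\pi$, and $\pi(\mathbf G\mathbf A\mathbf G^H)=\mathbf G\pi(\mathbf A)\mathbf G^H$ for $\mathbf G\in\mathcal G$.

A test is a measurable function $\phi(\mathbf X)\in[0,1]$, the probability of rejecting $\mathcal H_0$. Its power is $\beta_\phi(\mathbf R)=E_{\mathbf R}[\phi]$. It is *invariant* if $\phi(\mathbf G\mathbf X)=\phi(\mathbf X)$ for all $\mathbf G\in\mathcal G$. Write $E_0$ for expectation under $\mathbf R=\mathbf I$. Throughout $\mathcal H_0$, the power of an invariant test equals its *size* $E_0[\phi]$.

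We measure departure from $\mathcal H_0$ by
$$
\boldsymbol\Delta=\mathbf I-\pi(\mathbf S)^{-1/2}\,\mathbf S\,\pi(\mathbf S)^{-1/2},\qquad \mathbf S=\mathbf R^{-1}.
$$
This Hermitian matrix satisfies $\pi(\boldsymbol\Delta)=\mathbf 0$, is continuous in $\mathbf R$, and vanishes exactly on $\mathcal H_0$. Hence $\{\mathbf R:\|\boldsymbol\Delta\|<\varepsilon\}$ is a neighborhood of the whole null hypothesis.

An invariant test $\phi^*$ of size $\alpha\in(0,1)$ is an **LMPIT** if, for every invariant $\phi$ of size at most $\alpha$, there is $\varepsilon>0$ such that $\beta_{\phi^*}(\mathbf R)\ge\beta_\phi(\mathbf R)$ whenever $\|\boldsymbol\Delta\|<\varepsilon$.

The whitened data $\mathbf Y=\pi(\hat{\mathbf R})^{-1/2}\mathbf X$ are defined almost surely, and every invariant test satisfies $\phi(\mathbf X)=\phi(\mathbf Y)$.

**Lemma 1.** *When $\mathbf R=\mathbf I$, the matrices $\mathbf Y$ and $\pi(\hat{\mathbf R})$ are independent.*

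*Proof.* Let $\mathbf Z$ be $N\times K$, $K\ge N$, with independent $\mathcal{CN}(0,1)$ entries. Let $\mathbf Q$ be an independent, uniformly distributed $K\times K$ unitary matrix. Replacing $\mathbf Z$ by $\mathbf Z\mathbf Q$ changes neither its law nor $\mathbf Z\mathbf Z^H$. The matrix $(\mathbf Z\mathbf Z^H)^{-1/2}\mathbf Z$ has orthonormal rows. So, given $\mathbf Z$, its product with $\mathbf Q$ is distributed as the first $N$ rows of $\mathbf Q$, whatever the value of $\mathbf Z$. Therefore $(\mathbf Z\mathbf Z^H)^{-1/2}\mathbf Z$ is independent of $\mathbf Z\mathbf Z^H$.

For correlation, apply this to each of the independent blocks $\mathbf X_k$. For sphericity, apply it to $[\mathbf X_1\ \cdots\ \mathbf X_L]$. ∎

**Lemma 2.** *For an invariant test $\phi$ and $\|\boldsymbol\Delta\|\le1/2$,*
$$
\frac{\beta_\phi(\mathbf R)}{\det(\mathbf I-\boldsymbol\Delta)^M}
=E_0[\phi]+M\,E_0\big[\phi\operatorname{tr}(\boldsymbol\Delta\hat{\mathbf R})\big]
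+\frac{M^2}{2}E_0\big[\phi\operatorname{tr}^2(\boldsymbol\Delta\hat{\mathbf R})\big]+O(\|\boldsymbol\Delta\|^3).
\tag{1}
$$

*Proof.* Multiplying the data by $\pi(\mathbf S)^{1/2}\in\mathcal G$ preserves $\phi$ and turns the inverse covariance into $\mathbf I-\boldsymbol\Delta$. The Gaussian density then gives
$$
\beta_\phi(\mathbf R)=\det(\mathbf I-\boldsymbol\Delta)^M E_0[\phi\,e^{z}],\qquad z=M\operatorname{tr}(\boldsymbol\Delta\hat{\mathbf R}).
$$
Since $|z|\le\|\boldsymbol\Delta\|\,\|\mathbf X\|^2$, we have $|e^z-1-z-z^2/2|\le\|\boldsymbol\Delta\|^3\|\mathbf X\|^6e^{\|\mathbf X\|^2/2}$. This bound is integrable against the null density, which is proportional to $e^{-\|\mathbf X\|^2}$. ∎

The statistics $T$ considered below are bounded rational functions of the real and imaginary parts of $\mathbf X$. If $T$ is not constant, its level sets have measure zero, so there is a threshold test $\phi_T=\mathbb 1\{T>t\}$ of size $\alpha$. Any test $\phi$ of size $\alpha$ then satisfies the Neyman–Pearson inequality
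$$
E_0[(\phi_T-\phi)T]=E_0[(\phi_T-\phi)(T-t)]>0\quad\text{unless }\phi=\phi_T\text{ a.e.},
\tag{2}
$$
because the second integrand is nonnegative. If $T$ is constant, we set $\phi_T\equiv\alpha$.

## III. The LMPIT for Correlation

### A. Derivation of the test

Let $\hat{\mathbf D}=\operatorname{diag}_N(\hat{\mathbf R})$. The sample coherence matrix is
$$
\hat{\mathbf C}=\hat{\mathbf D}^{-1/2}\hat{\mathbf R}\hat{\mathbf D}^{-1/2}=\mathbf Y\mathbf Y^H/M .
$$
The statistic $\|\hat{\mathbf C}\|^2=\operatorname{tr}[(\hat{\mathbf D}^{-1}\hat{\mathbf R})^2]$ is rational and invariant. Put
$$
T=\|\hat{\mathbf C}\|^2-LN=\sum_{k\ne l}\|\hat{\mathbf C}_{kl}\|^2,\qquad d=L(L-1)N^2 .
$$

**Theorem 1.** *Every invariant test satisfies, for $\|\boldsymbol\Delta\|\le1/2$,*
$$
\frac{\beta_\phi(\mathbf R)}{\det(\mathbf I-\boldsymbol\Delta)^M}
=E_0[\phi]+\frac{M^2\|\boldsymbol\Delta\|^2}{2d}\,E_0[\phi T]+O(\|\boldsymbol\Delta\|^3).
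\tag{3}
$$
*For every $\alpha\in(0,1)$, the test $\phi_T$, which rejects $\mathcal H_0$ when $\|\hat{\mathbf C}\|^2$ is large, is an LMPIT. It is the only one, up to null sets.*

*Proof.* See Appendix A. ∎

**Remark 1.** The conclusion of [1] is reached as an expansion of the density ratio $\mathscr L$ of the maximal invariant. That form follows too. By Lemma 1, $\|\mathbf X\|^2=M\operatorname{tr}\hat{\mathbf D}$ is independent of $\phi$, so the remainder in (1) and (3) is in fact $E_0[\phi]\,O(\|\boldsymbol\Delta\|^3)$. Letting $\phi$ run over indicators of invariant sets gives, almost surely and uniformly in the data,
$$
\mathscr L=\det(\mathbf I-\boldsymbol\Delta)^M\Big(1+\frac{M^2\|\boldsymbol\Delta\|^2}{2d}\,T+O(\|\boldsymbol\Delta\|^3)\Big).
$$

### B. Latent signal model

Suppose the alternatives are restricted to $\mathbf R=\mathbf H\mathbf H^H+\mathbf D$, with $\mathbf H\in\mathbb C^{LN\times P}$ and $\mathbf D$ block-diagonal and positive definite. This family is preserved by $\mathcal G$, and the null hypothesis is unchanged. Theorem 1 compares powers at *every* $\mathbf R$ near $\mathcal H_0$. Hence $\phi_T$ remains an LMPIT for every rank $P$, as stated in [1, Remark 1].

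## IV. Existence of the LMPIT for Sphericity

Let $\hat{\mathbf R}_0=\frac1L\sum_k\hat{\mathbf R}_{kk}$. The normalized sample covariance is
$$
\tilde{\mathbf R}=(\mathbf I_L\otimes\hat{\mathbf R}_0)^{-1/2}\,\hat{\mathbf R}\,(\mathbf I_L\otimes\hat{\mathbf R}_0)^{-1/2}=\mathbf Y\mathbf Y^H/M .
$$
Theorem 4 of [1] asserts that rejecting for large $\|\tilde{\mathbf R}\|^2$ is the LMPIT. However, this problem has two quadratic invariants. Let $\tau(\mathbf A)$ be the $L\times L$ matrix with entries $\operatorname{tr}\mathbf A_{kl}$. With $\mathbf F=\tilde{\mathbf R}-\mathbf I$, we now put
$$
T=\|\mathbf F\|^2=\|\tilde{\mathbf R}\|^2-LN,\qquad U=\|\tau(\mathbf F)\|^2=\|\tau(\tilde{\mathbf R})\|^2-LN^2 .
$$
The statistic $T$ is rational and invariant, as before. So is $U$, because $\operatorname{tr}\tilde{\mathbf R}_{kl}=\operatorname{tr}(\hat{\mathbf R}_0^{-1}\hat{\mathbf R}_{kl})$, and hence $\mathbf Q\otimes\mathbf B$ only conjugates $\tau(\tilde{\mathbf R})$ by $\mathbf Q$.

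The alternatives split in the same way. Let $\mathbb V$ be the real space of Hermitian matrices annihilated by $\pi$. Each $\boldsymbol\Delta\in\mathbb V$ is the orthogonal sum of
$$
\boldsymbol\Delta_1=\tfrac1N\,\tau(\boldsymbol\Delta)\otimes\mathbf I_N\qquad\text{and}\qquad\boldsymbol\Delta_2=\boldsymbol\Delta-\boldsymbol\Delta_1 .
$$
The corresponding subspaces $\mathbb V_1$ and $\mathbb V_2$ are spanned by the matrices $\mathbf A\otimes\mathbf I_N$ and $\mathbf A\otimes\mathbf B$, respectively, with $\mathbf A,\mathbf B$ Hermitian and traceless. Their dimensions are $d_1=L^2-1$ and $d_2=(L^2-1)(N^2-1)$. Finally, let
$$
K=LM,\qquad T_1=\frac1N\Big(U+\frac TK\Big),\qquad T_2=T+\frac UK-T_1 .
$$

**Theorem 2.** *Every invariant test satisfies, for $\|\boldsymbol\Delta\|\le1/2$,*
$$
\frac{\beta_\phi(\mathbf R)}{\det(\mathbf I-\boldsymbol\Delta)^M}
=E_0[\phi]+\sum_{i=1}^2\frac{M^2\|\boldsymbol\Delta_i\|^2}{2d_i}\,E_0[\phi T_i]+O(\|\boldsymbol\Delta\|^3),
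\tag{4}
$$
*where the term $i=2$ is omitted if $N=1$.*

*Proof.* See Appendix B. ∎

By (2), the locally best invariant test in the direction $\boldsymbol\Delta$ thresholds $\sum_i\|\boldsymbol\Delta_i\|^2T_i/d_i$. For $N\ge2$ this statistic depends on the direction, which has the following consequence.

**Theorem 3.**

*(a) If $N=1$, then $\phi_T$ is an LMPIT for every $\alpha\in(0,1)$.*

*(b) If $N\ge2$ and $M\ge LN$, then no LMPIT exists for any $\alpha\in(0,1)$. Moreover, $\phi_{T_1}$ is strictly more powerful than $\phi_T$ at all sufficiently small nonzero $\boldsymbol\Delta\in\mathbb V_1$.*

*(c) If $N\ge2$ and $N\le M<LN$, the conclusions of (b) hold for all $\alpha$ in a nonempty open interval.*

*Proof.* See Appendix C. ∎

**Remark 2.** The discrepancy with [1] arises in the proof of its Lemma 6. There a matrix $\mathbf E$, built from the diagonals of certain blocks, is concluded to be scalar by invariance under permutations and sign changes. The sign changes act on those blocks by conjugation, so they leave the diagonals fixed and impose no condition on $\mathbf E$. Permutations alone give $\mathbf E=c\mathbf I+c'\mathbf 1\mathbf 1^T$. The omitted term produces squared traces of blocks, as in $U$.

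**Remark 3.** The Frobenius statistic is nevertheless close to an optimal one. On a sphere $\|\boldsymbol\Delta\|=\varepsilon$ in $\mathbb V$, the average of $\|\boldsymbol\Delta_i\|^2/d_i$ does not depend on $i$. By (4) and (2), the best local *average* power is therefore attained by thresholding $T_1+T_2=T+U/K$. Since $0\le U\le NT$, this differs from $T$ by a relative amount of at most $N/(LM)$.

## V. Conclusions

The local optimality of the Frobenius norm of the coherence matrix has two elementary causes. To second order, an invariant test treats all cross-covariance entries alike. Also, the whitening matrices are independent of the whitened data, so they average out. The first property fails for sphericity when $N\ge2$, because the alternatives split into two subspaces that the group does not mix. Each subspace has its own locally best test, and in general no single invariant test is best on both.

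## Appendix A: Proof of Theorem 1

Let $J$ be the set of the $d$ ordered pairs $(i,j)$ of row indices that lie in different blocks, and write $r_{ij}=[\hat{\mathbf R}]_{ij}$. Since $\pi(\boldsymbol\Delta)=\mathbf 0$,
$$
\operatorname{tr}(\boldsymbol\Delta\hat{\mathbf R})=\sum_{(i,j)\in J}[\boldsymbol\Delta]_{ji}\,r_{ij}.
$$

*Symmetry.* A unitary element of $\mathcal G$ preserves both $\phi$ and the law of $\mathbf X$ under $\mathbf R=\mathbf I$. Multiplying each row $i$ by an arbitrary unit complex number $u_i$ multiplies $r_{ij}$ by $u_i\bar u_j$. Hence, for pairs in $J$,
$$
E_0[\phi\,r_{ij}]=0,\qquad E_0[\phi\,r_{ij}r_{pq}]=0\ \text{ unless }(p,q)=(j,i).
$$
Permutations of the blocks and of the rows within a block act transitively on $J$. So $E_0[\phi|r_{ij}|^2]$ is constant on $J$, and equals its average over $J$. Thus the linear term of (1) vanishes, and
$$
E_0\big[\phi\operatorname{tr}^2(\boldsymbol\Delta\hat{\mathbf R})\big]
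=\frac{\|\boldsymbol\Delta\|^2}{d}\sum_{k\ne l}E_0\big[\phi\,\|\hat{\mathbf R}_{kl}\|^2\big].
\tag{5}
$$

*Whitening.* Both $\phi$ and $\hat{\mathbf C}$ are functions of $\mathbf Y$. For $k\ne l$, the matrices $\hat{\mathbf R}_{kk}$, $\hat{\mathbf R}_{ll}$ and $\mathbf Y$ are mutually independent by Lemma 1, and the first two have mean $\mathbf I_N$. Therefore
$$
E_0\big[\phi\,\|\hat{\mathbf R}_{kl}\|^2\big]
=E_0\big[\phi\operatorname{tr}(\hat{\mathbf R}_{kk}\hat{\mathbf C}_{kl}\hat{\mathbf R}_{ll}\hat{\mathbf C}_{kl}^H)\big]
=E_0\big[\phi\,\|\hat{\mathbf C}_{kl}\|^2\big].
$$
Together with (1) and (5), this proves (3).

*Comparison.* Suppose $M>N$. Then $T$ is not constant: take all $\mathbf X_k=[\mathbf I_N\ \mathbf 0]$, and note that replacing one row of $\mathbf X_1$ by $\mathbf e_M^T$ lowers $T$. Let $\phi$ be invariant, of size at most $\alpha$, and not a.e. equal to $\phi_T$. By (3),
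$$
\frac{\beta_{\phi_T}(\mathbf R)-\beta_\phi(\mathbf R)}{\det(\mathbf I-\boldsymbol\Delta)^M}
=\big(\alpha-E_0[\phi]\big)+\frac{M^2\|\boldsymbol\Delta\|^2}{2d}E_0[(\phi_T-\phi)T]+O(\|\boldsymbol\Delta\|^3).
$$
Either the constant term is positive, or it is zero and the coefficient of $\|\boldsymbol\Delta\|^2$ is positive by (2). In both cases $\phi_T$ is strictly more powerful than $\phi$ for all sufficiently small $\boldsymbol\Delta\neq\mathbf 0$.

If $M=N$, the blocks $\mathbf X_k$ are almost surely invertible, and $\mathcal G$ maps them all to $\mathbf I_N$. Every invariant test is then a.e. constant, and the claim is trivial. ∎

## Appendix B: Proof of Theorem 2

The symmetry step uses the following fact.

**Lemma 3.** *A real bilinear form $b$ on the Hermitian $n\times n$ matrices that is invariant under simultaneous unitary conjugation has the form $b(\mathbf A,\mathbf A')=a\operatorname{tr}(\mathbf A\mathbf A')+c\operatorname{tr}\mathbf A\operatorname{tr}\mathbf A'$.*

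*Proof.* Fix a unit vector $\mathbf u$ and write $b(\mathbf u\mathbf u^H,\mathbf A')=\operatorname{tr}(\mathbf W\mathbf A')$ with $\mathbf W$ Hermitian. The matrix $\mathbf W$ commutes with every unitary that fixes $\mathbf u$, so $\mathbf W=a\mathbf u\mathbf u^H+c\mathbf I$. By invariance, the same $a$ and $c$ serve for every $\mathbf u$. The matrices $\mathbf u\mathbf u^H$ span the Hermitian matrices. ∎

*Symmetry.* The matrix $E_0[\phi\hat{\mathbf R}]$ commutes with $\mathbf Q\otimes\mathbf I_N$ for every unitary $\mathbf Q$, so it has the form $\mathbf I_L\otimes\mathbf B$. It is therefore orthogonal to $\mathbb V$, and the linear term of (1) vanishes.

The bilinear form
$$
q(\boldsymbol\Delta,\boldsymbol\Delta')=E_0\big[\phi\operatorname{tr}(\boldsymbol\Delta\hat{\mathbf R})\operatorname{tr}(\boldsymbol\Delta'\hat{\mathbf R})\big]
$$
on Hermitian matrices is invariant under unitary conjugation in either Kronecker factor. Apply Lemma 3 to the first factor and then to the second. For traceless $\mathbf A,\mathbf A'$ this gives
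$$
q(\mathbf A\otimes\mathbf B,\mathbf A'\otimes\mathbf B')=\operatorname{tr}(\mathbf A\mathbf A')\big[a\operatorname{tr}(\mathbf B\mathbf B')+c\operatorname{tr}\mathbf B\operatorname{tr}\mathbf B'\big].
$$
Hence $q(\boldsymbol\Delta,\boldsymbol\Delta)=c_1\|\boldsymbol\Delta_1\|^2+c_2\|\boldsymbol\Delta_2\|^2$ on $\mathbb V$, for constants $c_1,c_2$ depending on $\phi$.

Let $\mathbf Z=\hat{\mathbf R}-\pi(\hat{\mathbf R})$ be the orthogonal projection of $\hat{\mathbf R}$ onto $\mathbb V$, with components $\mathbf Z_i\in\mathbb V_i$. Summing $q$ over an orthonormal basis of $\mathbb V_i$ gives
$$
d_i\,c_i=E_0\big[\phi\,\|\mathbf Z_i\|^2\big].
\tag{6}
$$

*Whitening.* The matrix $\hat{\mathbf R}_0$ is the average of $K$ independent matrices $\mathbf x\mathbf x^H$ with $\mathbf x\sim\mathcal{CN}(\mathbf 0,\mathbf I_N)$. Thus $E_0\big[[\hat{\mathbf R}_0]_{ij}[\hat{\mathbf R}_0]_{mn}\big]=\delta_{ij}\delta_{mn}+\delta_{in}\delta_{jm}/K$. For any fixed $N\times N$ matrix $\mathbf B$, it follows that
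$$
E_0\big[\operatorname{tr}(\hat{\mathbf R}_0\mathbf B\hat{\mathbf R}_0\mathbf B^H)\big]=\|\mathbf B\|^2+\frac{|\operatorname{tr}\mathbf B|^2}{K},\qquad
E_0\big[|\operatorname{tr}(\hat{\mathbf R}_0\mathbf B)|^2\big]=|\operatorname{tr}\mathbf B|^2+\frac{\|\mathbf B\|^2}{K}.
$$
Now $\mathbf Z_{kl}=\hat{\mathbf R}_0^{1/2}\mathbf F_{kl}\hat{\mathbf R}_0^{1/2}$. By Lemma 1, we may condition on $\mathbf Y$ and take $\mathbf B=\mathbf F_{kl}$. Summing over $k$ and $l$, and using $\|\mathbf Z_1\|^2=\|\tau(\mathbf Z)\|^2/N$, we get
$$
E_0\big[\|\mathbf Z\|^2\,\big|\,\mathbf Y\big]=T+U/K,\qquad E_0\big[\|\mathbf Z_1\|^2\,\big|\,\mathbf Y\big]=T_1 .
$$
Subtracting gives $E_0[\|\mathbf Z_2\|^2\mid\mathbf Y]=T_2$; in particular, $T_2\ge0$. Thus (6) reads $c_i=E_0[\phi T_i]/d_i$, and (4) follows from (1). ∎

## Appendix C: Proof of Theorem 3

*Part (a).* For $N=1$ we have $U=T$ and $T_1=(1+1/K)T$. If $M>1$, then $T$ is not constant, since it is larger for data of rank one than for data of rank two. The comparison in Appendix A then applies to (4). If $M=1$, the group is transitive on nonzero data, so every invariant test is a.e. constant.

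*Two data matrices.* From now on let $N\ge2$. Define $\mathbf X$ and $\mathbf X'$ by
$$
\mathbf X_1=[\mathbf I_N\ \ \mathbf 0],\qquad
\mathbf X_1'=[\mathbf I_N-\mathbf e_2\mathbf e_2^T\ \ \mathbf 0],\qquad
\mathbf X_2'=[\mathbf e_2\mathbf e_1^T\ \ \mathbf 0],
$$
with all other blocks zero. Both have $\hat{\mathbf R}_0=\mathbf I_N/K$, so $\tilde{\mathbf R}$ equals $L\mathbf X\mathbf X^H$ and $L\mathbf X'\mathbf X'^H$, respectively. Direct calculation gives the following values.

| Data | $\Vert\tilde{\mathbf R}\Vert^2$ | $\tau(\tilde{\mathbf R})$ |
|---|---|---|
| $\mathbf X$ | $L^2N$ | $L\operatorname{diag}(N,0,\dots,0)$ |
| $\mathbf X'$ | $L^2(N+2)$ | $L\operatorname{diag}(N-1,1,0,\dots,0)$ |

Passing from $\mathbf X$ to $\mathbf X'$ raises $T$ by $2L^2$ and lowers $U$ by $2(N-1)L^2$. Since $K>N$ and $T_2=(1-\frac1{KN})T-(\frac1N-\frac1K)U$, we obtain
$$
T_1(\mathbf X')<T_1(\mathbf X),\qquad T'(\mathbf X')>T'(\mathbf X)\quad\text{for }T'\in\{T,T_2\}.
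\tag{7}
$$
In particular, none of $T$, $T_1$, $T_2$ is constant.

*Reduction.* Every small $\boldsymbol\Delta\in\mathbb V$ arises from an actual covariance, namely $\mathbf R=(\mathbf I-\boldsymbol\Delta)^{-1}$. By (4) and (2), at small nonzero $\boldsymbol\Delta\in\mathbb V_i$ the test $\phi_{T_i}$ strictly beats any given invariant test of size $\alpha$ that is not a.e. equal to it. An LMPIT would therefore equal both $\phi_{T_1}$ and $\phi_{T_2}$ a.e. So it suffices to show that $\phi_{T_1}$ is not a.e. equal to $\phi_{T'}$, for $T'\in\{T,T_2\}$. Let $t_1$ and $t'$ be the thresholds of these two tests.

*Part (c).* Suppose $T_1(\mathbf X')<t_1<T_1(\mathbf X)$. Then $\phi_{T_1}$ rejects near $\mathbf X$ and accepts near $\mathbf X'$. If $\phi_{T'}$ agreed with it a.e., continuity would give $T'(\mathbf X)\ge t'\ge T'(\mathbf X')$, contrary to (7).

The matrix $\hat{\mathbf R}_0$ is invertible along the segment from $\mathbf X$ to $\mathbf X'$, so $T_1$ takes every intermediate value. Nonempty open sets of data have positive probability. The size of $\phi_{T_1}$ is therefore continuous and strictly decreasing over this range of $t_1$, and it covers an open interval.

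*Part (b).* Let $M\ge LN$ and $\alpha\in(0,1)$. Almost surely $\mathbf F$ lies in the set
$$
\Omega=\{\mathbf F\in\mathbb V:\ \mathbf I+\mathbf F\text{ is positive definite}\},
$$
which is convex, open in $\mathbb V$, and contains $\mathbf 0$. Every point of $\Omega$ is attained, by data with $\hat{\mathbf R}=\mathbf I+\mathbf F$. The statistics $T_1$ and $T'$ are nonnegative quadratic forms in $\mathbf F$ and have no atoms, so $t_1,t'>0$.

Suppose that $\phi_{T_1}=\phi_{T'}$ a.e. By continuity, $(T_1-t_1)(T'-t')\ge0$ on all of $\Omega$. The subset of $\Omega$ where both factors are positive is open, and it is nonempty because its probability is $\alpha$. For $\mathbf F$ in this subset,
$$
\big(s^2T_1(\mathbf F)-t_1\big)\big(s^2T'(\mathbf F)-t'\big)\ge0\qquad(0\le s\le1),
$$
so the two factors change sign at the same $s$. Hence the quadratic forms $T_1/t_1$ and $T'/t'$ agree on an open set, and therefore on all of $\mathbb V$. This contradicts (7). ∎
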